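\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\expect}{\mathbb{E}}
\DeclareMathOperator{\proba}{\mathbb{P}}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp thresholds for the discrete conductivity and\\
Schr\"odinger inverse problems on random graphs}
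\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many boundary nodes are needed to find the edge
conductivities, or the Schr\"odinger potential, of a typical network from
its Dirichlet to Neumann map. With $b$ boundary nodes the data consist of
$\binom b2$ numbers in the first problem and $\binom{b+1}2$ in the second.
We prove that on Erd\H{o}s--R\'enyi graphs above the connectivity threshold
these counts are exact. With high probability the linearized problem is
solvable, and generic data have finitely many preimages, if and only if the
unknowns do not outnumber the data. For conductivities we assume that the
average degree is at most a small power of the number of nodes. We also give
linear algebra criteria, which apply to arbitrary graphs, for generic data to
have exactly one preimage. Random graphs satisfy them with one extra boundary
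node in the Schr\"odinger problem, and with a number of extra boundary nodes
proportional to the average degree in the conductivity problem.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Take an electrical circuit with $N$ nodes and $m$ edges whose layout is
known. Voltages can be imposed and currents measured at $b$ \emph{boundary}
nodes, while the other $n=N-b$ \emph{interior} nodes are hidden. Each edge
has a conductivity, and each interior node may leak current to the ground.
The measurements form a symmetric $b\times b$ matrix $\Lambda_{\gamma,q}$,
the Dirichlet to Neumann map. It depends on the conductivities $\gamma$ and
on the leaks $q$, also called the Schr\"odinger potential. We study two
inverse problems.
\begin{itemize}
\item[] {\bf Conductivity problem}: determine $\gamma$ from
$\Lambda_{\gamma,0}$.
\item[] {\bf Schr\"odinger problem}: determine $q$ from $\gamma$ and
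$\Lambda_{\gamma,q}$.
\end{itemize}
Since $\Lambda_{\gamma,0}$ has zero row sums, the first problem requires
$m\le\binom b2$. The second requires $n\le\binom{b+1}2$.

Boyer, Garzella and Guevara Vasquez \cite{BGG} showed that if either
linearized problem is solvable at one point, then it is solvable at almost
every point. They asked how likely a graph is to have this property, and they
observed phase transitions in experiments on random graphs. Their work leaves
two questions open. One is whether the counting conditions suffice for a
typical graph. The other is when the data actually determine the unknown. The
uniqueness theorems in \cite{BGG} say that almost every \emph{pair} of
parameters can be told apart, which allows every parameter to share its data
with others.

We answer the first question and give a sufficient condition for the second.
Let the graph be uniformly random with $N$ nodes and $m$ edges, and suppose
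its average degree $k=2m/N$ is at least $(1+\varepsilon)\log N$. We prove that
the following holds with probability tending to one, for almost every choice
of real or complex parameters (Theorems~\ref{thm:cond} and~\ref{thm:schr}).
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c}
 & finitely many solutions & exactly one solution\\ \hline
Conductivity, $m\le N^{1+c}$ & if and only if $m\le\binom b2$ &
 if $m\le\binom{b-\lceil 6k\rceil}{2}$\\
Schr\"odinger & if and only if $n\le\binom{b+1}2$ & if $n\le\binom b2$
\end{tabular}
\end{center}
Here $c>0$ is a small absolute constant. In the last column the true parameter
is compared with \emph{all} complex parameters for which the data are defined.
Uniqueness comes from criteria that make no assumption of planarity or
randomness (Theorems~\ref{thm:critc} and~\ref{thm:critq}). We also prove that
the count $n\le\binom{b+1}2$ is exact in the model simulated in \cite{BGG},
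where $\gamma=1$ and edges appear with a fixed probability
(Theorem~\ref{thm:unit}).

\subsection{Applications}
Resistor network methods for electrical impedance tomography \cite{BDGM} use
planar graphs that are recoverable and have as many edges as there are
measurements. One aim of \cite{BGG} was to go beyond planar graphs, and its
experiments with $21$ edges suggested that recoverable conductivities are
rare. Our results show that large sparse graphs behave differently. A typical
network with $N$ nodes and average degree $2\log N$ is uniquely determined from
about $\sqrt{2N\log N}$ of its nodes, and this number is optimal up to an
additive $O(\log N)$.

\subsection{Contents}
Earlier results are reviewed in \S\ref{sec:related}, and \S\ref{sec:idea}
explains the idea of the proof. The forward problem and the algebraic tools
are in \S\ref{sec:dsc}. We treat conductivities in \S\ref{sec:cond} and
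Schr\"odinger potentials in \S\ref{sec:schr}. Open questions are listed in
\S\ref{sec:disc}. Standard estimates on random graphs are deferred to
Appendix~\ref{app:graph}, and the case $\gamma=1$ to Appendix~\ref{app:unit}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related work}\label{sec:related}

\subsection{Discrete inverse conductivity problem}
Curtis and Morrow \cite{CM} proved uniqueness on rectangular grids. The
recoverable circular planar graphs were characterized by Colin de Verdi\`ere,
Gitler and Vertigan \cite{CGV} and by Curtis, Ingerman and Morrow \cite{CIM}.
Jekel \cite{Jek} extended the underlying layer stripping method to many
non-planar graphs. Deng and Jin \cite{DJ} proved uniqueness on cubic lattices
of any dimension. These proofs work inwards from boundary edges and boundary
nodes of degree one. They cannot start on the graphs considered here, where
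every boundary node has many interior neighbors.

For general graphs there is the Jacobian test of \cite{BGG}, and Nguyen and Vu
\cite{NV} study the rank of this Jacobian through the components of the hidden
subgraph. A local test cannot detect discrete ambiguities, such as those found
on cylinders by Lam and Pylyavskyy \cite{LP}. For the related class of directed
dynamic networks, Hansson \cite{Han} showed that generic local identifiability
does not imply generic global identifiability.

\subsection{Discrete inverse Schr\"odinger problem}
Uniqueness results are known for circular planar graphs \cite{ACE} and for
square lattices of any dimension \cite{HM}. We know of no earlier theorem on
the threshold for either inverse problem on random graphs.

\subsection{Rigidity and random matrices}
We borrow several ideas from other subjects. Comparing tangent spaces at two
generic preimages is the first step of Connelly's theorem on global rigidity
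\cite{Con} and of criteria for tensor identifiability \cite{CO}. Treating a
corank as a random walk with negative drift is a method of Costello, Tao and Vu
\cite{CTV,CV}. Lew, Nevo, Peled and Raz \cite{LNPR} count the edges that fail to
raise a rank in their proof of the rigidity threshold. Adding random edges to
improve an expanding graph goes back to P\'osa \cite{Pos}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation with the products of solutions approach}\label{sec:idea}

As in the continuum \cite{SU} and in \cite{BGG}, the linearized problem is
solvable when products of solutions span the space of unknowns. We use the dual
form of this statement. Evaluating solutions at a node $i$ gives a vector
$u_i\in\C^b$, and we must show that certain symmetric products $u_iu_j$ are
linearly independent. At the counting bound they have to form a basis, so no
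dimension can be wasted.

We add the edges one at a time. A new edge brings a new product, which is rarely
in the span of the old ones. It also moves all the vectors $u_i$, and this can
destroy an existing dependency. We show that a dependency that survives nearly
every new edge must have small support, and that random graphs have no
dependency of small support. Thus dependencies are destroyed much faster than
they are created, and none is left at the end.

For uniqueness, the data determine the span of the products, because it is a
tangent space to the set of all data. From this span and the line $\C u_j$ we
read off the lines $\C u_i$ at the neighbors of $j$. The vectors $u_j$ are known
at the boundary, so this reaches the whole graph.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The discrete conductivity and Schr\"odinger problems}\label{sec:dsc}

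\subsection{Preliminaries}
Let $\cG=(V,E)$ be a simple graph whose nodes are split into a boundary
$B\neq\emptyset$ and an interior $I$. For $X\subset V$, let $\partial X$ be the
set of nodes outside $X$ with a neighbor in $X$, and let $X^+=X\cup\partial X$.
For a single node we write $\partial j$ and $j^+$. \emph{Pairs} $ij$ of nodes are
unordered, and $ii$ is called a \emph{loop}. A \emph{matrix on $\cG$} is a complex
symmetric $V\times V$ matrix supported on the edges and the loops.

A family of parameters is \emph{generic} if it is algebraically independent over
$\Q$. Almost every real or complex family is generic. A matrix on $\cG$ is generic
if its $m+N$ free entries are. We often use \emph{specialization}: a matrix that
depends rationally (over $\Q$) on parameters has its maximal rank at generic
parameters. In particular, generic ranks cannot drop when edges are added.

\subsection{The Dirichlet problem}
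Let $M$ be a matrix on $\cG$ with $M_{II}$ invertible. A \emph{solution} is a
vector $f\in\C^V$ with $(Mf)_I=0$. Put
\[
 U=\begin{bmatrix}\mathrm{Id}_B\\ -M_{II}^{-1}M_{IB}\end{bmatrix},\qquad
 \Lambda(M)=(MU)_B=U^TMU,
\]
and let $u_i\in H:=\C^B$ be the $i$th row of $U$. The solutions are the functions
$i\mapsto\ell(u_i)$, where $\ell$ is a linear form on $H$.

A \emph{relation} is a vector $\rho\in\C^V$ with $\sum_i\rho_iu_i=0$. The rows
$M_l$ with $l\in I$ are relations. Conversely, taking $\psi_I=M_{II}^{-1}\rho_I$
shows that
\begin{equation}\label{eq:rel}
 \text{every relation equals $M\psi$ for some $\psi$ with $\psi_B=0$.}
\end{equation}

Let $\Sym$ be the space of symmetric $B\times B$ matrices. For $x,y\in H$ write
$xy=(xy^T+yx^T)/2\in\Sym$. The product of two subspaces of $H$ is the span of the
products of their elements. Linear forms on $\Sym$ are identified with symmetric
bilinear forms on $H$. Since $MU$ vanishes on $I$ and $U$ is constant on $B$, the
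derivative of $\Lambda$ in a direction $C$ is
\begin{equation}\label{eq:der}
 U^TCU=\sum_{i,j}C_{ij}\,u_iu_j .
\end{equation}

\subsection{The inverse problems}
For $\gamma\in\C^E$ the weighted Laplacian is
$(L_\gamma f)_i=\sum_{j\in\partial i}\gamma_{ij}(f_i-f_j)$. For $q\in\C^I$,
extended by zero, set $\Lambda_{\gamma,q}=\Lambda(L_\gamma+\diag q)$. Whenever we
write $\Lambda_{\gamma,q}$, the interior block is assumed invertible. The
linearized problem is \emph{solvable} at a point if the Jacobian of the data with
respect to the unknown is injective there. If this fails at a generic point, then
the fiber through that point is infinite, by the constant rank theorem. In the
other case we have the following standard fact.

\begin{lemma}[Generic fibers]\label{lem:fiber}
Let $F$ be a rational map over $\Q$ whose Jacobian is injective at a generic point
$x$. Only finitely many $x'$ satisfy $F(x')=F(x)$. Each of them is generic, and the
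Jacobians at $x$ and $x'$ have the same range.
\end{lemma}
\begin{proof}
The transcendence degree of $\Q(F(x))$ is the rank of the Jacobian, which is the
number of variables. This field lies in $\Q(x')$, so $x'$ is generic. Hence all
points of the fiber are isolated, and there are finitely many. The point $F(x)$ is
a generic, and so smooth, point of the Zariski closure of the image. Both ranges
equal the tangent space there.
\end{proof}

\subsection{Products of solutions}
For $Z\subset V$ let $\spn Z=\linspan\{u_z: z\in Z\}$, and call $S_j=\spn{j^+}$ the
\emph{star space} of $j$. For a set $\cF$ of pairs define
\begin{align*}
 T(\cF,Z)&=\linspan\{u_iu_j: ij\in\cF\}+\spn ZH,\\
 \cK(\cF,Z)&=\{C\text{ symmetric and supported on }\cF:\ U^TCU\in\spn ZH\}.
\end{align*}
The last condition says that $f^TCg=0$ for all solutions $f,g$ that vanish on $Z$.
We have
\begin{equation}\label{eq:dim}
 \dim\cK(\cF,Z)=|\cF|+\dim\spn ZH-\dim T(\cF,Z).
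\end{equation}
Let $\cE_Z$ consist of the edges and boundary loops that are disjoint from $Z$, and
let $\cI_Z$ consist of the interior loops disjoint from $Z$. For generic $M$ put
\[
 T_Z=T(\cE_Z,Z),\quad \cK_Z=\cK(\cE_Z,Z),\quad t_Z=\dim\cK_Z,\quad
 \tau_Z=\dim\cK(\cI_Z,Z).
\]
The numbers $t_Z$ and $\tau_Z$ do not depend on the choice of generic $M$. The
relation $M_i$ shows that $u_i^2\in T_\emptyset$ for $i\in I$. So $T_\emptyset$ is
the range of \eqref{eq:der} as $C$ runs over all matrices on $\cG$.

\begin{lemma}[Reduction to generic matrices]\label{lem:liou}
Let $\cG$ be connected.
\begin{itemize}
\item[i.] For generic $\gamma$, the vectors $u_i$ of $L_\gamma$ are nonzero
multiples of those of a generic matrix. The space $T_\emptyset$ is the direct sum of
the diagonal matrices and the range of $D_\gamma\Lambda_{\gamma,0}$. The linearized
conductivity problem is solvable if and only if $t_\emptyset=0$.
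\item[ii.] For generic $(\gamma,q)$, the vectors $u_i$ of $L_\gamma+\diag q$ are
those of a generic matrix. The linearized Schr\"odinger problem is solvable if and
only if $\tau_\emptyset=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $M=D(L_\gamma+\diag a)D$, where $a$ is supported on $B$, $D$ is diagonal and
equal to $1$ on $B$, and the $m+N$ parameters $(\gamma,a,D_I)$ are generic. The
diagonal of $D^{-1}$ is the solution for $M$ with boundary values $1$. So the
parameters are rational functions of $M$. Hence $M$ is generic and they are local
coordinates near $M$. We have $u_i(L_\gamma)=D_{ii}u_i(M)$ and
$\Lambda(M)=\Lambda_{\gamma,0}+\diag a$. Since $\Lambda_{\gamma,0}$ has zero row
sums and $|\cE_\emptyset|=m+b$, this gives (i). Part (ii) follows from
\eqref{eq:der}, because $U$ does not depend on $M_{BB}$.
\end{proof}

From now on $M$ is generic unless stated otherwise.

\subsection{Two interior identities}
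Every element of $\spn ZH$ has the form $U^TC_ZU$, with $C_Z$ supported on pairs
that join $Z$ to $B$. So for $C\in\cK(\cF,Z)$ we can choose such a $C_Z$, linearly in
$C$, for which $\widetilde C=C+C_Z$ satisfies $U^T\widetilde CU=0$. The columns of
$\widetilde CU$ are then relations. By \eqref{eq:rel} there is a matrix $W$, linear
in $C$, with $MW+\widetilde CU=0$ and $W_B=0$. Its rows $w_i\in H$ satisfy
\begin{equation}\label{eq:w}
 w_i=0\quad(i\in B),\qquad
 \sum_iM_{li}w_i+\sum_iC_{li}u_i\in\spn Z\quad(l\notin Z).
\end{equation}
They describe the first order change of the solutions, and they govern the effect of
a new edge.

\begin{lemma}[Adding an edge]\label{lem:edge}
Let $xy$ be a non-edge with $x\ne y$. On passing from $\cG$ to $\cG+xy$, with $\cF$
and $Z$ fixed, $\dim T(\cF,Z)$ grows by at least the rank of the map
\[
 \cK(\cF,Z)\to\Sym/T(\cF,Z),\qquad C\mapsto u_xw_y+w_xu_y .
\]
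\end{lemma}
\begin{proof}
Give the entries $M_{xy}=M_{yx}$ the value $h$, and denote derivatives at $h=0$ by a
dot. The space $T(\cF,Z)$ is the range of
$J_h:\widetilde C\mapsto U^T\widetilde CU$, on matrices supported on $\cF$ and on the
pairs joining $Z$ to $B$. For small $h\neq0$, $\rank J_h-\rank J_0$ is at least the
rank of the map from the kernel to the cokernel of $J_0$ induced by $\dot J$. The
matrix $M\dot U+\dot MU$ vanishes on $I$ and $W$ vanishes on $B$. Therefore
\[
 \dot J\widetilde C=-W^TM\dot U-\dot U^TMW=W^T\dot MU+U^T\dot MW
 =2(u_xw_y+w_xu_y).
\]
The claim follows by specialization.
\end{proof}

\subsection{Unique continuation for generic matrices}
The next lemma takes the place of harmonic continuation. The vector $\psi$ may depend
on $M$ in any way.

\begin{lemma}\label{lem:uc}
Every nonzero $\psi\in\C^V$ satisfies $|\partial\supp\psi|<|\supp M\psi|$.
\end{lemma}
\begin{proof}
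Let $P=\supp\psi$, and scale $\psi$ so that one entry equals $1$. Let $X$ be the set of
$l\in P^+$ with $(M\psi)_l=0$. For $l\in X\cap\partial P$, solve this equation for one
entry $M_{li}$ with $i\in P\cap\partial l$. Then, for $l\in X\cap P$, solve it for
$M_{ll}$. This expresses $|X|$ distinct entries of $M$ rationally in terms of $\psi$ and
the other entries. Comparing transcendence degrees gives $|X|\le|P|-1$. Hence
$|\supp M\psi|=|P|+|\partial P|-|X|>|\partial P|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solvability for the inverse conductivity problem}\label{sec:cond}

We give the uniqueness criterion in \S\ref{sec:crit} and state the threshold theorem in
\S\ref{sec:thr}. Its proof occupies \S\ref{sec:sparse}--\S\ref{sec:proof}.

\subsection{A criterion for uniqueness}\label{sec:crit}
An automorphism of $\cG$ that fixes every boundary node does not change the data. Under
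the following conditions there is no other ambiguity. They can be checked by computing
ranks at a random conductivity.

\begin{theorem}[Uniqueness for conductivities]\label{thm:critc}
Let $\cG$ be connected, with $t_\emptyset=0$. Suppose that for every node $j$:
\begin{itemize}
\item[a.] $t_{j^+}=0$;
\item[b.] the spaces $(S_z+S_j)/S_j$, $z\in\partial j$, are nonzero, none of them
contains another, and their intersection is zero if $j\in I$.
\end{itemize}
If $\gamma$ is generic and $\gamma'\in\C^E$ satisfies
$\Lambda_{\gamma',0}=\Lambda_{\gamma,0}$, then $\gamma'=\gamma\circ\pi$ for an
automorphism $\pi$ of $\cG$ that fixes $B$ pointwise.
\end{theorem}
\begin{proof}
Let $u_i$ and $v_i$ be the vectors of $L_\gamma$ and $L_{\gamma'}$. By
Lemmas~\ref{lem:fiber} and~\ref{lem:liou}, $\gamma'$ is generic and both conductivities
give the same space $T=T_\emptyset$.

{\bf Step 1. The space $T$ and the line $\C u_j$ determine the set of lines $\C u_z$,
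$z\in\partial j$.} Since $t_\emptyset=0$, a basis of $S_j$ is formed by the $u_z$ with
$z\in\partial j$, together with $u_j$ if $j\in B$. If $j\in I$, all coordinates of $u_j$
in this basis are nonzero. By (a),
\[
 T\cap S_jH=\sum_{z\in j^+}u_zS_z .
\]
Let a bar denote the image in $H/S_j$. The image of this space in
$S_jH/S_jS_j\cong S_j\otimes(H/S_j)$ is
$\Theta=\bigoplus_{z\in\partial j}u_z\otimes\bar S_z$. For $0\neq x\in S_j$ with
coordinates $x_z$ we get
\[
 \Theta(x):=\{\bar y: x\otimes\bar y\in\Theta\}=\bigcap_{x_z\ne0}\bar S_z,
\]
where $\bar S_j=0$. By (b), $\Theta(u_j)=0$. Hence $S_j=\{y: u_jy\in T\}$, so $T$ and
$\C u_j$ determine $S_j$ and $\Theta$. Again by (b), the lines $\C u_z$ with
$z\in\partial j$ are exactly the lines $\C x$ for which $\Theta(x)$ is maximal under
inclusion.

{\bf Step 2. Distinct nodes have distinct lines.} If $\C u_i=\C u_j$, then $S_i=S_j$ by
Step 1, so $u_iS_i=u_jS_j$. Since $t_\emptyset=0$, the nodes $i$ and $j$ belong to the
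same pairs of $\cE_\emptyset$. If $i\neq j$, they form a component of $\cG$ with no
boundary node, which is impossible.

{\bf Step 3. Conclusion.} We have $v_j=u_j$ on $B$. Apply Steps 1 and 2 to both
conductivities and move along paths that start in $B$. This gives an injective map
$\pi:V\to V$ that fixes $B$, with $\C v_j=\C u_{\pi(j)}$ and
$\pi(\partial j)=\partial\pi(j)$. So $\pi$ is an automorphism. Constants are solutions, so
the entries of each $u_i$ and each $v_i$ sum to $1$. Thus $v_j=u_{\pi(j)}$. After replacing
$\gamma'$ by $\gamma'\circ\pi^{-1}$ we have $v_j=u_j$ for all $j$. Then
$U^TL_{\gamma-\gamma'}U=\Lambda_{\gamma,0}-\Lambda_{\gamma',0}=0$, and injectivity of the
Jacobian gives $\gamma'=\gamma$.
\end{proof}

\subsection{The threshold for random graphs}\label{sec:thr}
Let $\cG(N,m)$ be the uniformly random graph with $m$ edges on a fixed set of $N$ nodes,
of which $b$ are declared in advance to be the boundary. An event holds \emph{whp} if its
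probability tends to $1$ as $N\to\infty$.

\begin{theorem}[Threshold for conductivities]\label{thm:cond}
Let $c=10^{-6}$ and fix $\varepsilon>0$. Suppose that $m\le N^{1+c}$ and that
$k=2m/N\ge(1+\varepsilon)\log N$. Then $\cG(N,m)$ whp has the following properties, for
every generic $\gamma$.
\begin{itemize}
\item[i.] If $m\le\binom b2$, the linearized problem is solvable at $\gamma$, and only
finitely many $\gamma'\in\C^E$ satisfy $\Lambda_{\gamma',0}=\Lambda_{\gamma,0}$.
\item[ii.] If $b\ge\lceil6k\rceil$ and $m\le\binom{b-\lceil6k\rceil}2$, then
$\Lambda_{\gamma',0}=\Lambda_{\gamma,0}$ implies $\gamma'=\gamma$, for all
$\gamma'\in\C^E$.
\end{itemize}
\end{theorem}

\begin{remark}
Statement (i) fails for every graph once $m=\binom b2+1$. The constant in the lower bound
on $k$ is also sharp. If $k\le(1-\varepsilon)\log N$ and $b\le N/2$, then whp some interior
node is isolated (see e.g. \cite{Bbook}), and the Dirichlet problem is not well posed.
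\end{remark}

\subsection{Linear relations on sparse random graphs}\label{sec:sparse}
Until the end of \S\ref{sec:cond} we assume that $N$ is large and that
\begin{equation}\label{eq:range}
 (1+\varepsilon)\log N\le k\le2N^c,\qquad \sqrt N\le b\le k\sqrt N .
\end{equation}
So $k\to\infty$ while $k^{4000}=o(N^{1/100})$. We make no attempt to optimize exponents.

Fix $0<\sigma<1/10$ with $(1-4\sigma)(1+\varepsilon)>1$. Give the pairs of distinct nodes
independent uniform labels in $[0,1]$. The $r$ pairs with the smallest labels form a graph
$\cG^{(r)}$, distributed as $\cG(N,r)$. Let $\cG_0\subset\cG_1\subset\cG_2$ consist of the
pairs with labels at most
\[
 p_0=(1-3\sigma)k/N,\qquad p_1=(1-2\sigma)k/N,\qquad p_2=(1+\sigma)k/N,
\]
respectively. Put $\Delta=\lceil5k\rceil$ and $s=N/k^{302}$, and let
$\delta=\delta(\varepsilon)>0$ be small. A graph is \emph{admissible} if it satisfies the
following.
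\begin{itemize}
\item[(A1)] All degrees lie in $[\delta k,\Delta]$, and each node has at most $3$ neighbors
in $B$.
\item[(A2)] Every set $X$ of at most $k^2s$ nodes spans at most $1.01|X|$ edges.
\item[(A3)] If the nodes are partitioned into $X,Y,X'$, with $|Y|\le s$ and no edge from $X$
to $X'$, then $\min(|X|,|X'|)\le s$.
\end{itemize}
The next two lemmas are proved in Appendix~\ref{app:graph}. They and Lemma~\ref{lem:lin}
remain valid, with the same proofs, when a fixed set of $o(N)$ interior nodes is removed from
$V$.

\begin{lemma}\label{lem:adm}
With probability $1-O(k^{-400})$, all graphs between $\cG_0$ and $\cG_2$ are admissible.
\end{lemma}

A \emph{private neighbor} of $i\in P$ is a node outside $P$ whose only neighbor in $P$ is $i$.

\begin{lemma}\label{lem:exp}
Let $\cG$ be admissible.
\begin{itemize}
\item[a.] Two nodes have at most two common neighbors. Among any three neighbors of a node $i$
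there are two, $l$ and $l'$, with $l^+\cap l'^+=\{i\}$.
\item[b.] If $|P|\le s$, at least half of the nodes of $P$ have at least $\delta k/2$ private
neighbors. In particular $|\partial P|\ge\delta k|P|/4$.
\item[c.] If $|Y|\le s$, then $\cG-Y$ has a \emph{main component}, which misses at most $2|Y|$
nodes of $\cG$. The graph $\cG$ and all the graphs $\cG-j^+$ are connected.
\end{itemize}
\end{lemma}

\begin{lemma}[Position of the vectors $u_i$]\label{lem:lin}
Let $\cG$ be admissible.
\begin{itemize}
\item[a.] A proper subspace of $H$ contains $u_i$ for at most $2b$ nodes $i$.
\item[b.] If $\psi_B=0$ and $|\supp M\psi|\le b/2$, then $|\supp\psi|\le b$.
\item[c.] Suppose $|Q|\le b/k^2$ and every ball of radius $2$ contains at most $3$ nodes of $Q$.
Then every relation supported on $Q^+$ is a combination of the rows $M_l$, $l\in Q\cap I$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $P$ be the support of a nonzero solution. By Lemma~\ref{lem:uc} and (A1),
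$|\partial P|<|B\cap P^+|\le\min(b,4|P|)$. Lemma~\ref{lem:exp}(b) then forces $|P|>s>2b$. The
set $P$ is a union of components of $\cG-\partial P$, so it contains the main one. Hence the
solution has at most $2b$ zeros.

(b) Let $P=\supp\psi\ne\emptyset$. Then $|\partial P|<b/2$, so the main component of
$\cG-\partial P$ meets $B$. It is therefore disjoint from $P$, and $|P|\le b$.

(c) Write the relation as $M\psi$ with $\psi_B=0$. By (b), $|\supp\psi|\le b$. After subtracting
multiples of the rows $M_l$, $l\in Q\cap I$, we may assume that $\psi$ vanishes on $Q$. If
$\psi\ne0$, some node of $\supp\psi$ has $\delta k/2$ private neighbors. The vector $M\psi$ is
nonzero at each of them, so they lie in $Q^+$. But by Lemma~\ref{lem:exp}(a), a node outside $Q$
has at most $9$ neighbors in $Q^+$.
\end{proof}

In the rest of \S\ref{sec:cond}, $Z$ is either empty or of the form $j^+$. When $Z$ is empty,
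conditions involving $j$ are to be ignored. An \emph{allowed pair} is a non-edge $xy$ with
$x\ne y$ and $x,y\neq j$. By Lemma~\ref{lem:lin}(c), $\dim\spn{j^+}$ equals $|j^+|$ for $j\in B$
and $|j^+|-1$ for $j\in I$. This is the largest possible value, so adding allowed pairs does not
change the term $\dim\spn ZH$ in \eqref{eq:dim}.

We also record that
\begin{equation}\label{eq:cap}
 l^+\cap l'^+=\{i\}\quad\Longrightarrow\quad
 (S_l+\spn Z)\cap(S_{l'}+\spn Z)=\C u_i+\spn Z .
\end{equation}
Indeed, a vector in the intersection gives a relation $\rho-\rho'-\rho''$, whose three terms are
supported on $l^+$, $l'^+$ and $Z$. Apply Lemma~\ref{lem:lin}(c) with $Q=\{l,l',j\}$ and absorb
each row into the corresponding term. Then $\rho=\rho'+\rho''$, so $\rho$ is supported on
$\{i\}\cup Z$.

\subsection{Dependencies have large support}
We first show that a dependency moves many of the vectors $u_i$, even modulo a subspace of
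moderate dimension.

\begin{lemma}\label{lem:spread}
Let $\cG$ be admissible, let $0\neq C\in\cK_Z$, and let $w_i$ be as in \eqref{eq:w}. Let
$A\supset\spn Z$ be a subspace of $H$ of dimension $a\le b/k^{20}$. Then the set
$R=\{i: w_i\notin\C u_i+A\}$ has more than $s$ elements.
\end{lemma}
\begin{proof}
Suppose $|R|\le s$. Choose a diagonal matrix $\lambda$, zero on $B\cup R$, with
$w_i-\lambda_iu_i\in A$ for $i\notin R$. Then $C'=C+\lambda M+M\lambda$ is a matrix on $\cG$. Put
$R_0=R\setminus\{j\}$. Since $\lambda MU=0$ and nodes outside $Z$ are not adjacent to $j$,
\eqref{eq:w} gives
\begin{equation}\label{eq:gauge}
 \sum_{i\in R_0}M_{li}w_i+(C'U)_l\in A\qquad(l\notin Z).
\end{equation}
Note that $(C'U)_l\in S_l$. A node of $R_0$ has at most $3$ neighbors in $Z$. So by
Lemma~\ref{lem:exp}, at least half of the nodes $i\in R_0$ have private neighbors $l,l'\notin Z$
with $l^+\cap l'^+=\{i\}$. For such $i$, \eqref{eq:gauge} gives
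\begin{equation}\label{eq:two}
 w_i\in(S_l+A)\cap(S_{l'}+A).
\end{equation}

{\bf Step 1. The case $A=\spn Z$.} Here \eqref{eq:two} and \eqref{eq:cap} contradict $i\in R$. So
$R_0$ is empty, and $(C'U)_l\in\spn Z$ for all $l\notin Z$. By Lemma~\ref{lem:lin}(c) with
$Q=\{l,j\}$, the row $C'_l$ agrees outside $Z$ with a multiple $\mu_lM_l$, where $\mu_l=0$ if
$l\in B$. By symmetry $\mu$ is constant on the connected graph $\cG-Z$, which meets $B$. Hence $C'$
vanishes on all pairs disjoint from $Z$. For interior $l$ we have $C'_{ll}=2\lambda_lM_{ll}$, so
$\lambda=0$ outside $Z$. Thus $C=0$, a contradiction.

{\bf Step 2. In general, $C$ has at most $b/4$ nonzero rows.} A ball of radius $6$ has at most $k^7$
nodes. So any set of more than $k^7a$ nodes contains $a+1$ nodes at mutual distance at least $7$.

If \eqref{eq:two} holds, there are $y\in S_l$ and $y'\in S_{l'}$ congruent to $w_i$ modulo $A$. They
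are distinct, because $S_l\cap S_{l'}=\C u_i$. So $A$ meets $S_l+S_{l'}$ nontrivially. For $a+1$ nodes
$i$ at mutual distance at least $7$, the sum of the spaces $S_l+S_{l'}$ would be direct by
Lemma~\ref{lem:lin}(c), contradicting $\dim A=a$. Hence $|R_0|\le2k^7a$.

For $l\notin Z\cup R_0^+$ we have $(C'U)_l\in A\cap S_l$. By the same argument this vector is zero,
with at most $k^7a$ exceptions. So $(C'U)_l=0$ outside a set $Y$ with $|Y|\le k^9(a+1)$. For
$l\notin Y$ we get $C'_l=\mu_lM_l$, with $\mu_l=0$ on $B$. The main component of $\cG-Y$ meets $B$. As
in Step 1, both $\lambda$ and the rows of $C'$ vanish on it. Therefore $C$ has at most
$2(\Delta+1)|Y|\le b/4$ nonzero rows.

{\bf Step 3. Conclusion.} Choose a linear form $\ell$ that vanishes on $\spn Z$ but at no $w_i$ outside
$\spn Z$, and let $\psi_i=\ell(w_i)$. By \eqref{eq:w} and Step 2, $\psi_B=0$ and
$|\supp M\psi|\le b/2$. By Lemma~\ref{lem:lin}(b), $w_i\in\spn Z$ for all but $b\le s$ nodes. This was
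excluded in Step 1.
\end{proof}

\begin{lemma}\label{lem:boost}
Let $\cG$ be admissible and let $\cF\subset\cE_Z$ satisfy $|\cF|\le N/k^{310}$ and
$\cK(\cF,Z)\neq0$. Then there are at least $sN/3$ allowed pairs whose addition to $\cG$ increases
$\dim T(\cF,Z)$.
\end{lemma}
\begin{proof}
Let $T=T(\cF,Z)$ and fix $0\ne C\in\cK(\cF,Z)$. Let $X$ be the set of nodes $x$ with
$w_xH\subset T+u_xH$. Choose a maximal family $x_1,\dots,x_r\in X$ for which the $2r$ vectors
$u_{x_i},w_{x_i}$ are independent modulo $\spn Z$. Put
\[
 A_1=\spn Z+\linspan\{u_{x_i}\},\qquad A=A_1+\linspan\{w_{x_i}\}.
\]
Then $b':=\dim H/A_1\ge(b-|Z|)/2\ge b/3$. The image of $T$ in the symmetric square of $H/A_1$ has
dimension at most $|\cF|$. It contains $(A/A_1)(H/A_1)$, which has dimension
$rb'-\binom r2\ge rb/6$. Since $N\le b^2$, we get $r\le6b/k^{310}$, and so $\dim A\le b/k^{20}$.

By maximality, each $x\in X$ has $u_x\in A$ or $w_x\in\C u_x+A$. By Lemmas~\ref{lem:spread}
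and~\ref{lem:lin}(a), more than $s-2b$ nodes $x$ lie outside $X$. For each of them there is a form
$\Omega$ that annihilates $T+u_xH$ and has $\Omega(w_x,\cdot)\neq0$. Its value on $u_xw_y+w_xu_y$ is
$\Omega(w_x,u_y)$, which is nonzero for all but $2b$ nodes $y$. This gives $(1-o(1))sN/2$ allowed pairs
to which Lemma~\ref{lem:edge} applies.
\end{proof}

\begin{proposition}\label{prop:large}
Whp every graph $\cG$ between $\cG_1$ and $\cG_2$ has the following property.
\begin{itemize}
\item[\rm(P1)] For $Z=\emptyset$ and for every $Z=j^+$, each nonzero element of $\cK_Z$ is nonzero on
more than $N/k^{310}$ pairs.
\end{itemize}
\end{proposition}
\begin{proof}
Condition on $\cG_0$. Let $e_1,\dots,e_r$ be the next $r=\lfloor\sigma Nk/4\rfloor$ pairs in the order
of the labels. Whp they all belong to $\cG_1$.

A \emph{candidate} consists of a set $Z$, which is either empty or has a marked node $j$ and at most
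$\Delta$ other nodes, and a set $\cF$ of at most $N/k^{310}$ pairs disjoint from $Z$, with no interior
loops. There are at most $\exp(3N/k^{309})$ candidates. Given one, add to $\cG_0$ the non-loops of $\cF$
and the edges from $j$ to the rest of $Z$. Then add $e_1,\dots,e_r$ one at a time. The candidate
\emph{survives} if every graph in this sequence is admissible and has $j^+=Z$ and $\cK(\cF,Z)\neq0$.

While these conditions hold, $\dim\cK(\cF,Z)$ cannot increase. By Lemma~\ref{lem:boost}, each step
decreases it with conditional probability at least $k^{-302}/2$. It can decrease at most $N/k^{310}$
times. By Chernoff's bound, the candidate survives with probability at most $\exp(-N/k^{302})$. So whp no
candidate survives.

Suppose that all graphs between $\cG_0$ and $\cG_2$ are admissible, that $e_1,\dots,e_r$ lie in $\cG_1$,
and that (P1) fails for some $\cG$, $Z$ and $C$. Let $\cF$ be the support of $C$. The graphs in the
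sequence for $(Z,\cF)$ lie between $\cG_0$ and $\cG$. By specialization they all have $\cK(\cF,Z)\ne0$, so
this candidate survives.
\end{proof}

\subsection{Subspaces avoid most stars}
We use a theorem of R\'onyai, Babai and Ganapathy \cite{RBG}. For $r$ polynomials of degree at most $d$ in
$v$ variables, the set of those that vanish at a point takes at most $\binom{rd+v}{v}\le(rd+1)^v$ values as
the point varies.

\begin{proposition}\label{prop:star}
Whp every graph $\cG$ between $\cG_0$ and $\cG_2$ has the following property.
\begin{itemize}
\item[\rm(P2)] For each subspace $A\subset H$ of codimension at least $\Delta$, we have $A\cap S_l=0$ for
all but $N/k^{320}$ interior nodes $l$.
\end{itemize}
\end{proposition}
\begin{proof}
It suffices to treat codimension exactly $\Delta$. Split $I$ into $\lceil k^{323}\rceil$ fixed parts of
nearly equal size. By Markov's inequality, whp at most $N/k^{321}$ interior nodes have a $\cG_2$-neighbor
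in their own part. By Lemma~\ref{lem:adm}, whp $\cG_2$ is admissible, and so is $\cG_0-P$ for every part
$P$.

Fix a part $P$ and condition on an admissible $\cG_0-P$. Let $M^0$ be a generic matrix on this graph, with
vectors $u_i^0$. For $l\in P$ let $J_l$ be the set of $\cG_2$-neighbors of $l$ outside $P$. These sets are
independent, and each is uniform given its size. Call $l$ \emph{bad for $A$} if $|J_l|\le\Delta$ and the
vectors $u^0_i$, $i\in J_l$, are dependent modulo $A$. Reveal the elements of $J_l$ one at a time.
Lemma~\ref{lem:lin}(a) shows that, for fixed $A$, the node $l$ is bad with probability at most
$4\Delta b/N$. Hence the probability that at least $bk^4$ nodes of $P$ are bad for $A$ is at most
$\exp(-bk^4)$.

Write $A$ as the kernel of a $\Delta\times b$ matrix $Y$. The vectors $Yu_i^0$ span $\C^\Delta$. So their
dependent subsets are determined by which of their $\Delta\times\Delta$ determinants vanish. These are at
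most $N^\Delta$ polynomials of degree $\Delta$ in the $b\Delta$ entries of $Y$. By \cite{RBG} there are
only $\exp(O(bk^3))$ cases. Thus whp, for all parts $P$ and all $A$ simultaneously, fewer than $bk^4$ nodes
of $P$ are bad.

Now let $\cG$ be an intermediate graph. Let $X\subset P$ consist of nodes $l$ that have $A\cap S_l\neq0$
and no $\cG_2$-neighbor in $P$. Since $S_l=\spn{\partial l}$, for each $l\in X$ the vectors $u_i$,
$i\in J_l$, are dependent modulo $A$. Consider the matrices on $\cG$, with invertible interior block, for
which some subspace of codimension $\Delta$ has this last property. Since the Grassmannian is projective,
they form a Zariski closed set defined over $\Q$. It contains a generic matrix, so it contains
$M^0\oplus\mathrm{Id}_P$. Hence all nodes of $X$ are bad for a single subspace, and $|X|<bk^4$. Summing over
the parts, there are at most $\lceil k^{323}\rceil bk^4+N/k^{321}\le N/k^{320}$ exceptions.
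\end{proof}

An admissible graph with properties (P1) and (P2) is called \emph{typical}.

\subsection{The effect of a random edge}
Put $\eta=5b/N$ and $\theta=k^{-321}$, so that $\eta=o(\theta)$. Let $\cG$ be admissible and let $T$ be a
proper subspace of $\Sym$, annihilated by a form $\Omega\ne0$. By Lemma~\ref{lem:lin}(a),
$\Omega(u_x,\cdot)\neq0$ for all but $2b$ nodes $x$. For each such $x$, $\Omega(u_x,u_y)\neq0$ for all but
$2b$ nodes $y$. So if $xy$ is uniform among any $(1-o(1))N^2/2$ pairs of distinct nodes, then
\begin{equation}\label{eq:eta}
 \proba[u_xu_y\in T]\le\eta .
\end{equation}
The next lemma is what allows us to work almost up to the last dimension.

\begin{lemma}\label{lem:sym}
Let $\cG$ be admissible and let $T\subset\Sym$ have codimension at least $\Delta^2$. Then
$A_x=\{y\in H: u_xy\in T\}$ has codimension at least $\Delta$ for all but $4\Delta b$ nodes $x$.
\end{lemma}
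\begin{proof}
Let $D_x\cong H/A_x$ be the image of $u_xH$ in $\Sym/T$. Suppose that $X=\{x:\dim D_x<\Delta\}$ has more
than $4\Delta b$ elements. Choose $y_1,\dots,y_\Delta$ independently and uniformly in $X$, and fix
$x\in X$. Until the vectors $u_{y_i}$ span $H/A_x$, each new one enlarges their span with probability at
least $1-2b/|X|$. So they span $H/A_x$ with probability at least $1/2$. In that case $D_x$ is spanned by the
products $u_xu_{y_i}$, and so $D_x\subset\sum_iD_{y_i}$. For some choice of the $y_i$ this inclusion holds
for at least $|X|/2>2b$ nodes $x$. Their vectors $u_x$ span $H$. Hence $\Sym/T=\sum_iD_{y_i}$ has dimension
less than $\Delta^2$, a contradiction.
\end{proof}

\begin{lemma}[Negative drift]\label{lem:drift}
Let $\cG$ be typical and let $T_Z$ have codimension at least $\Delta^2$. Let $xy$ be a uniformly random
allowed pair, $t=t_Z(\cG)$ and $t'=t_Z(\cG+xy)$. Then $t'\le t+1$ and
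\[
 \proba[t'>t]\le\eta,\qquad \expect t'\le\Big(1-\frac1{2N}\Big)t+\eta,\qquad
 \proba[t'<t]\ge\theta\quad\text{if }t>0 .
\]
\end{lemma}
\begin{proof}
For any nodes $x,y$ define
\[
 \beta_{xy}:\cK_Z\to\Sym/(T_Z+\C u_xu_y),\qquad C\mapsto u_xw_y+w_xu_y .
\]
For an allowed pair, Lemma~\ref{lem:edge} with $\cF=\cE_Z\cup\{xy\}$ and \eqref{eq:dim} give
\begin{equation}\label{eq:step}
 t'\le t+\mathbf 1[u_xu_y\in T_Z]-\rank\beta_{xy}.
\end{equation}
Let $x$ be a node for which the space $A_x$ of Lemma~\ref{lem:sym}, with $T=T_Z$, has codimension at least
$\Delta$. We claim that for every $0\neq C\in\cK_Z$, the set $R=\{y:\beta_{xy}(C)\ne0\}$ has more than
$N/k^{320}$ elements.

Suppose not. Let $Y$ be the union of $B$, $Z$, $R^+$ and the exceptional set of (P2) for $A_x$. Then
$|Y|\le N/k^{318}$. For $y\notin R$ choose $\lambda_y\in\C$ with
\[
 u_xw_y+w_xu_y-\lambda_yu_xu_y\in T_Z .
\]
Fix $l\notin Y$, multiply by $M_{ly}$ and sum over $y\in l^+$. The middle terms cancel, since $M_l$ is a
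relation. Using \eqref{eq:w} and $u_x\spn Z\subset T_Z$, we find
\[
 \sum_{y\in l^+}(C_{ly}+M_{ly}\lambda_y)\,u_y\in A_x\cap S_l=0 .
\]
By Lemma~\ref{lem:lin}(c), there is a $\mu$ with $C_{ly}+M_{ly}\lambda_y=\mu M_{ly}$ for all $y\in l^+$.
Since $C_{ll}=0$, we have $\mu=\lambda_l$. Thus
\[
 C_{ly}=M_{ly}(\lambda_l-\lambda_y).
\]
The left side is symmetric in $l$ and $y$, and the right side is antisymmetric. So $C_{ly}=0$ whenever
$l,y\notin Y$. Then $C$ is supported on at most $(\Delta+1)|Y|$ pairs, contrary to (P1). This proves the
claim.

Let $x\neq j$ be such a node. At most $\Delta+2$ of the pairs $xy$ are not allowed. By the claim, the maps
$\beta_{xy}$ with $xy$ allowed have no common kernel, so their ranks add up to at least $t$. If $t>0$, at
least $N/k^{320}-\Delta-2$ of them are nonzero. By Lemma~\ref{lem:sym} this applies to $(1-o(1))N$ nodes
$x$. Hence $\expect\rank\beta_{xy}\ge t/(2N)$, and $\proba[\beta_{xy}\neq0]\ge k^{-320}/2$ if $t>0$. The
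lemma now follows from \eqref{eq:eta} and \eqref{eq:step}.
\end{proof}

Let $\Phi(t)=2^t$ for $t>0$ and $\Phi(0)=0$. In the setting of the lemma,
\begin{equation}\label{eq:phi}
 \expect\Phi(t')\le(1-\theta/4)\,\Phi(t)\quad\text{if }t>0,\qquad
 \expect\Phi(t')\le2\eta\quad\text{if }t=0 .
\end{equation}
In particular, if we start from $t\le2N/k^{322}$ and make at least $\sigma m/3$ steps, then at the end
\begin{equation}\label{eq:end}
 \expect\Phi\le2^{2N/k^{322}}\exp(-\sigma Nk^{-320}/24)+8\eta/\theta=o(1).
\end{equation}

\subsection{Proof of the threshold for conductivities}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Let $B'\subset B$. For generic $\gamma$ on a connected graph, the data for $B'$ are a Schur complement of
the data for $B$. So both conclusions pass from $B'$ to $B$. In each part we may therefore take the least
$b$ allowed, and then \eqref{eq:range} holds.

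Put $m_1=\lceil(1-\sigma)m\rceil$ and $m_2=\lceil(1-\sigma/2)m\rceil$. Whp $\cG_1\subset\cG^{(m_1)}$ and
$\cG^{(m)}\subset\cG_2$. By Lemma~\ref{lem:adm} and Propositions~\ref{prop:large} and~\ref{prop:star}, the
event
\[
 \mathcal A=\{\text{all graphs between $\cG^{(m_1)}$ and $\cG^{(m)}$ are typical}\}
\]
holds whp. We do not condition on $\mathcal A$. Instead, in each process below we set $t$ to zero from the
first graph that is not typical onwards. This preserves the drift bounds and changes nothing on
$\mathcal A$.

{\bf Step 1. Proof of (i).} For $\cG^{(r)}$ the codimension of $T_\emptyset$ is at least
$\binom{b+1}2-r-b\ge m-r$. So Lemma~\ref{lem:drift} applies when $m_1\le r\le m-\Delta^2$. At time $m_2$ it
gives
\[
 \expect t_\emptyset\le(m+b)\,e^{-(m_2-m_1)/(2N)}+2N\eta\le Nk\,e^{-\sigma k/9}+10b=o(N/k^{322}).
\]
Hence whp
\begin{equation}\label{eq:mid}
 t_\emptyset(\cG^{(m_2)})\le N/k^{322}.
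\end{equation}
By \eqref{eq:end}, whp $t_\emptyset=0$ at time $m-\Delta^2$. Before each of the last $\Delta^2$ steps,
$T_\emptyset$ is still a proper subspace. By \eqref{eq:eta} and \eqref{eq:step}, $t_\emptyset$ stays zero
with probability at least $1-\Delta^2\eta=1-o(1)$. Lemmas~\ref{lem:liou} and~\ref{lem:fiber} give (i).

We now assume the hypothesis of (ii). The main task is to show that $t_{j^+}(\cG^{(m)})=0$ for all $j$ at
once, which requires a failure probability $o(1/N)$ for each $j$. Fix $j$ and let $Z=j^+$. In an admissible
graph with at most $m$ edges, $T_Z$ has codimension at least
\[
 \binom{b-\Delta}2-m-b\ge b\ge\max(\Delta^2,2/\eta).
\]

{\bf Step 2. Large circuits are unlikely.} Fix such a graph. Call a set of allowed pairs a \emph{circuit} if
their products $u_xu_y$ are minimally dependent modulo $T_Z$. Let $\pi_h$ be the probability that $h$ distinct
random allowed pairs form a circuit, and let $g=\lfloor1/\eta\rfloor$. We claim that
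\begin{equation}\label{eq:circ}
 \pi_h\le\eta\qquad\text{and}\qquad\pi_h\le e\,2^h\Big/\binom gh\qquad(1\le h\le g).
\end{equation}
The first bound follows from \eqref{eq:eta}. For the second, draw $g$ pairs and let $\nu$ be the nullity of
their products modulo $T_Z$. By \eqref{eq:eta}, $\expect2^\nu\le(1+\eta)^g\le e$. Each circuit among these
pairs extends to a spanning subfamily of nullity one. The other $\nu-1$ pairs avoid this circuit and meet
every other circuit. Bollob\'as's inequality \cite{Bol} states that if $|X_i|=h$, $|Y_i|=h'$, and
$X_i\cap Y_l=\emptyset$ exactly when $i=l$, then there are at most $\binom{h+h'}h$ indices. So there are at
most $2^{h+\nu}$ circuits of size $h$. Taking expectations gives \eqref{eq:circ}.

{\bf Step 3. The last edges.} Let $K=\lceil k^2/\theta\rceil$, so that $16K\le g$. Consider a graph $\cG$
with $t_Z(\cG)=0$ and $m-r$ edges. Add $r$ distinct random allowed pairs to obtain $\cG'$. Say that
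\emph{failure} occurs if $t_Z(\cG')>0$ and all graphs between $\cG$ and $\cG'$ are typical. For $0\le a\le3$
let $\omega_a$ be the largest probability of failure, over all such $\cG$ with $aK\le r\le4K$.

By specialization, failure implies that the new pairs contain a circuit with respect to $\cG$. Thus
$\omega_0\le4K\eta$ by \eqref{eq:eta}. By \eqref{eq:circ}, the probability of a circuit of size at least $4$
is at most $e\sum_{h\ge4}(8K/g)^h=O(K^4\eta^4)$.

A smaller circuit occupies one of at most $(4K)^3$ sets of positions in the list of new pairs. Each such set
is a circuit with probability at most $\eta$. If it is, add its pairs first, so that $t_Z\le3$. The remaining
pairs are still uniformly random. Suppose $r\ge(a+1)K$. By \eqref{eq:phi}, $t_Z$ stays positive through the
next $K-3$ steps with probability at most $8(1-\theta/4)^{K-3}\le N^{-3}$. Otherwise it reaches zero while at
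least $aK$ pairs remain. Therefore
\[
 \omega_{a+1}\le O(K^4\eta^4)+(4K)^3\eta\,(N^{-3}+\omega_a).
\]
It follows that $\omega_3=O(K^{10}\eta^4)=O(k^{3234}N^{-2})=o(1/N)$.

{\bf Step 4. Proof of (ii).} Condition on a graph $\cG^{(m_2)}$ that satisfies \eqref{eq:mid}, and on the
edges of $\cG^{(m)}$ at $j$. On $\mathcal A$ there are at most $\Delta$ of these. Add them first. All of them
meet $Z$, so by specialization the resulting graph has
\[
 t_Z\le t_\emptyset(\cG^{(m_2)})+\dim\spn ZH\le N/k^{322}+(\Delta+1)b\le2N/k^{322}.
\]
The other edges of $\cG^{(m)}$ are uniformly random allowed pairs, and we add them in random order. By
\eqref{eq:end}, $\expect\Phi(t_Z)\le1$ when $4K$ of them remain. By \eqref{eq:phi}, except with probability
$N^{-3}$, $t_Z$ vanishes at some time when between $3K$ and $4K$ remain. Step 3 then applies. So the
probability that $\mathcal A$ and \eqref{eq:mid} hold but $t_{j^+}(\cG^{(m)})>0$ is $o(1/N)$. A union bound
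gives condition (a) of Theorem~\ref{thm:critc} whp.

Condition (b) holds in every admissible graph. Indeed, by Lemma~\ref{lem:lin}(c), each space
$\bar S_z=(S_z+S_j)/S_j$ with $z\in\partial j$ has dimension at least $\delta k-4$. The argument for
\eqref{eq:cap} shows that $\bar S_z\cap\bar S_{z'}$ is spanned by the images of the $u_i$ with
$i\in(z^+\cap z'^+)\setminus j^+$. By Lemma~\ref{lem:exp}(a), it has dimension at most $1$ for $z\neq z'$, and
it is zero for some $z,z'$.

Finally, $t_\emptyset=0$ whp by Step 1. By Wright's theorem \cite{Wri} (see also \cite[Chapter 9]{Bbook}),
$\cG(N,m)$ whp has no nontrivial automorphism when $2m/N-\log N\to\infty$ and $m\le\frac12\binom N2$.
Theorem~\ref{thm:critc} now gives (ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solvability for the inverse Schr\"odinger problem}\label{sec:schr}

The results for potentials are stronger, and their proofs are shorter, because a new edge does not bring a new
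unknown.

\subsection{A criterion for uniqueness}
The condition $\tau_{\{j\}}=0$ says that the linearized problem away from $j$ remains solvable when we use only
solutions that vanish at $j$.

\begin{theorem}[Uniqueness for Schr\"odinger potentials]\label{thm:critq}
Let $\cG$ be connected, with $\tau_\emptyset=0$ and $\tau_{\{j\}}=0$ for every node $j$. If $(\gamma,q)$ is
generic and $q'\in\C^I$ satisfies $\Lambda_{\gamma,q'}=\Lambda_{\gamma,q}$, then $q'=q$.
\end{theorem}
\begin{proof}
Let $u_i$ and $v_i$ be the vectors for $q$ and $q'$. Apply Lemma~\ref{lem:fiber} to the map
$(\gamma,q)\mapsto(\gamma,\Lambda_{\gamma,q})$. Equality of the ranges gives
\[
 T:=\linspan\{u_i^2: i\in I\}=\linspan\{v_i^2: i\in I\},\qquad
 (u_i-u_j)^2-(v_i-v_j)^2\in T\quad(ij\in E).
\]
Since $u_i=v_i$ on $B$, we have $u_i^2-v_i^2\in T$ for all $i$. Hence $u_iu_j-v_iv_j\in T$ for every edge.

Suppose that $v_j=u_j$, and let $i$ be an interior neighbor of $j$. From $\tau_{\{j\}}=0$ we get
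$T\cap u_jH\subset\C u_j^2$ and $u_i\notin\C u_j$. Now $u_j(v_i-u_i)\in T$, so $v_i=u_i+\lambda u_j$ for some
$\lambda$. Then $v_i^2-u_i^2=\lambda u_j(2u_i+\lambda u_j)$ lies in $T\cap u_jH$, which forces $\lambda=0$. By
connectedness $v_i=u_i$ everywhere. The equation at $i\in I$ gives $(q_i-q_i')u_i=0$, so $q'=q$.
\end{proof}

\subsection{The threshold for random graphs}

\begin{theorem}[Threshold for Schr\"odinger potentials]\label{thm:schr}
Fix $\varepsilon>0$ and suppose that $2m/N\ge(1+\varepsilon)\log N$. Then $\cG(N,m)$ whp has the following
properties, for every generic $(\gamma,q)$.
\begin{itemize}
\item[i.] If $n\le\binom{b+1}2$, the linearized problem is solvable at $q$, and only finitely many
$q'\in\C^I$ satisfy $\Lambda_{\gamma,q'}=\Lambda_{\gamma,q}$.
\item[ii.] If $n\le\binom b2$, then $\Lambda_{\gamma,q'}=\Lambda_{\gamma,q}$ implies $q'=q$, for all
$q'\in\C^I$.
\end{itemize}
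\end{theorem}

The experiments in \cite{BGG} use $\gamma=1$, which is not generic. They show solvability for edge probabilities
in an interval around $1/2$. The next theorem, proved in Appendix~\ref{app:unit}, shows that for large graphs this
interval fills $(0,1)$, even at the counting bound.

\begin{theorem}[Unit conductivities]\label{thm:unit}
Fix $0<p<1$ and join each pair of nodes independently with probability $p$. If $\gamma=1$ and
$n\le\binom{b+1}2$, then whp the linearized Schr\"odinger problem is solvable at every generic $q$.
\end{theorem}

\begin{remark}
On the complete graph with $\gamma=1$, every interior $u_i$ is proportional to $\sum_{j\in V}u_j$. By
Theorem~\ref{thm:schr}, the failure on very dense graphs seen in \cite{BGG} does not occur on large graphs with
generic conductivities.
\end{remark}

\subsection{Proof of the threshold for Schr\"odinger potentials}
\begin{proof}[Proof of Theorem~\ref{thm:schr}]
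By Lemmas~\ref{lem:fiber} and~\ref{lem:liou} and Theorem~\ref{thm:critq}, it suffices to show that whp
$\tau_\emptyset=0$, and in case (ii) also that all $\tau_{\{j\}}$ vanish. These properties persist when edges are
added, by specialization. They also persist when $B$ is enlarged, since solutions remain solutions. So we take $m$
and $b$ as small as allowed. Then \eqref{eq:range} holds, and we can use $m_1$, $m_2$ and $\mathcal A$ from
\S\ref{sec:proof}.

Let $\cG$ be typical. Let $Z=\emptyset$, or $Z=\{j\}$ in case (ii). Suppose that
$0\neq\diag(\chi)\in\cK(\cI_Z,Z)$.

{\bf Step 1. The vector $\chi$ has more than $N/k^{312}$ nonzero entries.} Suppose not. Let $\lambda$ be diagonal
with $\lambda_i=\chi_i/(2M_{ii})$, and put $C=\diag(\chi)-\lambda M-M\lambda$. This matrix has zero diagonal, and
$U^TCU=U^T\diag(\chi)U$. Its restriction to $\cE_{Z^+}$ lies in $\cK_{Z^+}$, and so it vanishes by (P1). Thus
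$\lambda_i+\lambda_l=0$ on every edge $il$ of the connected graph $\cG-Z^+$. Since $\lambda=0$ on $B$, the vector
$\chi$ vanishes outside $Z^+$.

So $Z=\{j\}$ and $\chi$ is supported on $\partial j$. By Lemma~\ref{lem:lin}(c), any $|\partial j|-1$ of the vectors
$u_z$, $z\in\partial j$, are independent modulo $u_j$. Take distinct $z,z',z''\in\partial j$. There are solutions
$f$ and $g$, equal to $1$ at $z$, that vanish on $j^+\setminus\{z,z'\}$ and on $j^+\setminus\{z,z''\}$ respectively.
Then $\chi_z=\sum_i\chi_if_ig_i=0$. Hence $\chi=0$, a contradiction.

{\bf Step 2. A random new edge lowers $\tau_Z$ with probability at least $\max(\theta,\tau_Z/(2N))$.} By hypothesis
$|\cI_Z|\le\dim\Sym-\dim\spn ZH$. Since $\tau_Z>0$, some form $\Omega\neq0$ annihilates $T(\cI_Z,Z)$. For all but
$2b$ nodes $x$, the solution $f_y=\Omega(u_x,u_y)$ is nonzero. Fix such an $x$ and put
\[
 \varphi_y=\Omega(u_x,w_y)+\Omega(w_x,u_y).
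\]
By \eqref{eq:w}, $(M\varphi)_l+\chi_lf_l=0$ for $l\in I\setminus Z$. So $\chi$ is supported on the union of
$(\supp\varphi)^+$ and the zeros of $f$. There are at most $2b$ such zeros, and Step 1 gives
$|\supp\varphi|>N/k^{320}$.

This holds for every nonzero $\chi$ in the kernel. So the linear forms $\chi\mapsto\varphi_y$, $y\notin x^+$, have no
common kernel, and at least $\max(\tau_Z,N/k^{320}-\Delta-1)$ of them are nonzero. For each such $y$, adding $xy$
lowers $\tau_Z$, by Lemma~\ref{lem:edge}.

{\bf Step 3. Conclusion.} The numbers $\tau_Z$ never increase along the process. As in the proof of \eqref{eq:mid},
whp $\tau_\emptyset\le N/k^{322}$ at time $m_2$. At that time $\tau_{\{j\}}\le\tau_\emptyset+b\le2N/k^{322}$ for all
$j$. By Step 2, \eqref{eq:phi} and \eqref{eq:end} hold for $\tau_Z$ with $\eta$ replaced by $0$. So for each $Z$, the
conditional probability that $\mathcal A$ holds and $\tau_Z(\cG^{(m)})>0$ is $o(1/N)$. A union bound completes the
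proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion and future work}\label{sec:disc}

In the ranges we have treated, counting unknowns decides whether the linearized problems are solvable on a random
graph, and a few more boundary nodes give uniqueness. Several questions remain.

The bound $m\le N^{1+c}$ comes from the local sparsity used in the proof. We expect Theorem~\ref{thm:cond} to hold
for much denser graphs, but we have not proved this. We also do not know whether uniqueness already holds when the
data outnumber the unknowns by one, or whether Theorem~\ref{thm:schr}(ii) holds for $\gamma=1$.

Our theorems concern generic parameters and exact data. They give no stability estimate and no efficient
reconstruction algorithm. Every node of a random graph is within distance $O(\log N)$ of the boundary, so it would be
interesting to know whether these networks are better conditioned than the planar ones used in \cite{BDGM}.

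\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the lemmas on admissible graphs}\label{app:graph}

\begin{proof}[Proof of Lemma~\ref{lem:adm}]
By monotonicity it suffices to check the lower degree bound and (A3) in $\cG_0$, and the other conditions in $\cG_2$.

If $\delta$ is small, Chernoff's bound shows that a node has degree less than $\delta k$ in $\cG_0$ with probability
at most $e^{-(1-4\sigma)k}$. It has degree more than $\Delta$ in $\cG_2$ with probability at most $e^{-2k}$. Since
$N\le e^{k/(1+\varepsilon)}$, the sum over all nodes is exponentially small in $k$. The probability that some node has
four neighbors in $B$ is at most $N(bp_2)^4=O(k^8/N)$. This gives (A1).

The probability that some set of $x\le k^2s$ nodes spans more than $1.01x$ edges is at most
\[
 (eN/x)^x(2xp_2)^{1.01x}\le\big(7k^{1.01}(x/N)^{0.01}\big)^x .
\]
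The base is at most $N^{-0.004}$ for $x\le\sqrt N$, and at most $7k^{-1.99}$ for $x\le k^2s$. So the sum over $x$ is
$O(N^{-0.004})=O(k^{-400})$.

For (A3), let $x>s$ be the size of the smaller side. There are at most $(eN/x)^{2x}\le(ek^{302})^{2x}$ choices for that
side and for $Y$. The larger side has at least $N/3$ nodes, so no edge joins the two sides with probability at most
$e^{-kx/5}$. The sum over $x$ is at most $e^{-s}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
(a) By (A2), no set of at most $7$ nodes spans more edges than it has nodes. This excludes three common neighbors. It
also shows that at most one cycle of length at most $4$ passes through $i$. Each pair of neighbors $l,l'$ with
$l^+\cap l'^+\ne\{i\}$ gives such a cycle containing $il$ and $il'$. So there is at most one such pair.

(b) Let $D$ be the set of nodes outside $P$ with at least two neighbors in $P$. Let $e_1$ count the edges inside $P$,
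and $e_2$ those from $P$ to $D$. Then $|D|\le e_2/2$ and $|P\cup D|\le k^2s$. By (A2),
$e_1+e_2\le1.01(|P|+e_2/2)$, so $2e_1+e_2\le2.05|P|$. The left side is the sum, over the nodes of $P$, of the number of
their neighbors that are not private. So at least half of these nodes have at most $4$ such neighbors.

(c) Split the components of $\cG-Y$ into two groups. By (A3) the smaller union $X$ has at most $s$ nodes, and by (b),
$|X|\le|\partial X|\le|Y|$. So every union of components has at most $|Y|$ or at least $|V|-2|Y|$ nodes. Adding the
components one at a time, we find one with more than $|Y|$ nodes. This is the main component. Taking $Y=\emptyset$ shows
that $\cG$ is connected. If $\cG-j^+$ had a second component, then by (b) one of its nodes would have $\delta k/2$
neighbors in $j^+$, contrary to (a).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
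\section{Proof of the threshold for unit conductivities}\label{app:unit}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
Here $M$ equals $-1$ on the edges and only its interior diagonal is generic. We must show that the $u_i^2$, $i\in I$, are
independent. As before we take $b$ minimal, so $b\sim\sqrt{2N}$. Put $\kappa=\max(p,1-p)$. We use an observation of
Odlyzko \cite{Odl}: a vector of independent Bernoulli$(p)$ entries lies in a given subspace of codimension $d$ with
probability at most $\kappa^d$. This holds because $d$ of its coordinates are then determined by the others.

Let $\cG[a]$ be the graph induced on $B$ and the first $a$ interior nodes, with a matrix of the same kind. Let $T[a]$ be
the span of its $a$ interior squares. We show by induction that whp $\dim T[a]=a$ for $a_0\le a\le n$, where
$a_0=3\lfloor0.4b\rfloor$.

{\bf Step 1. The case $a=a_0$.} Set all interior diagonal entries equal to $1/h$. As $h\to0$, $u_i/h$ tends to the
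indicator vector $\xi_i$ of the boundary neighbors of $i$. Split the $\xi_i$ into three blocks of equal size. By Odlyzko's
bound, whp the union of any two blocks is independent. Fix $i$ in the first block. Take two linear forms equal to $1$ at
$\xi_i$, one vanishing on the rest of blocks 1 and 2, and the other on the rest of blocks 1 and 3. Their product is nonzero
only at $\xi_i$. The same works in each block, so the $\xi_i^2$ are independent. Specialization gives $\dim T[a_0]=a_0$.

{\bf Step 2. Solutions take many $\Q$-independent values.} Let $r=\lceil\log^2N\rceil$ and $a\ge a_0$. Suppose that a
nonzero solution on $\cG[a]$ is supported on $B\cup X$, where $X$ is a set of $2r$ interior nodes. Then the columns $B\cup X$
of the adjacency matrix, restricted to the other $a-2r$ interior rows, are dependent. The probability that this happens for
some $a$ and $X$ is at most $N^{2r+2}\kappa^{a_0-b-4r}=o(1)$. So whp every nonzero solution $f$ on every $\cG[a]$ is nonzero
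at more than $2r$ interior nodes. At each of them $M_{ii}=\sum_{l\in\partial i}f_l/f_i$. Hence $\Q(f)$ has transcendence
degree more than $2r$, and the values of $f$ span a $\Q$-vector space of dimension more than $2r$.

{\bf Step 3. Adding a node.} Let $a<n$ and condition on a graph $\cG[a]$ with the property of Step 2. Let $\xi$ be the
indicator vector of the neighbors in $\cG[a]$ of the next node. Letting the diagonal entry of that node tend to infinity
shows that $\dim T[a+1]>\dim T[a]$, unless $(\sum_i\xi_iu_i)^2\in T[a]$.

Since $a<\binom{b+1}2$, some form $\Omega\neq0$ annihilates $T[a]$. The matrix $\Gamma_{il}=\Omega(u_i,u_l)$ is nonzero and
symmetric, and its rows are solutions. It remains to bound $\proba[\xi^T\Gamma\xi=0]$. Choose a set $Y$ of $r$ nodes on which
some row of $\Gamma$ has $\Q$-independent entries. Write $\xi=y+z$, with $y$ supported on $Y$ and $z$ on its complement, and
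let $y',z'$ be independent copies. Two applications of the Cauchy--Schwarz inequality, as in \cite{CTV}, give
\[
 \proba[\xi^T\Gamma\xi=0]^4\le\proba[(z-z')^T\Gamma(y-y')=0].
\]
We have $y=y'$ with probability at most $\kappa^r$. Otherwise $f=\Gamma(y-y')$ is a nonzero solution. By Step 2 it has
$\Q$-independent values at some $r$ nodes outside $Y$. Given all the other variables, at most one choice of $z$ on these
nodes makes $(z-z')^Tf$ vanish. So $\proba[\xi^T\Gamma\xi=0]\le(2\kappa^r)^{1/4}=o(1/N)$. Summing over $a$ completes the
proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
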